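\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oM}{\overline{M}}
\newcommand{\uM}{\underline{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Speed selection for streamer fronts]{Speed selection for negative ionization fronts in the minimal streamer model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study planar fronts in the minimal streamer model of electrical breakdown, which couples a drift-diffusion equation for electrons to an ordinary differential equation for ions and to the Poisson equation. In 1996 Ebert, van Saarloos and Caroli predicted that a negative front with steep initial data always travels at the linear spreading speed $v^*$. We prove this for data of any size when $v^*>4D$, where $D$ is the dimensionless electron diffusivity, and we locate the front, including its logarithmic delay, up to a bounded error. The condition holds for the usual physical parameters. We also prove that localized data of any size give global smooth solutions. Finally, we show that the prediction fails for large $D$: there are then steep negative fronts that travel faster than $v^*$.
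\end{abstract}

\maketitle
\tableofcontents

%=============================================
\section{Introduction}
%=============================================
In this article we determine how fast a planar ionization front invades a gas in a strong electric field. Free electrons drift in the field, diffuse, and create electron-ion pairs by impact. The resulting space charge screens the field, and the ionization concentrates in a thin moving layer. Such a layer forms the tip of a \emph{streamer}, the first stage of a spark. Its speed, as a function of the field ahead of it, is the basic input for any description of a streamer as a moving interface.

The standard model for a non-attaching gas \cite{DW,VPB,ESC2} reads, in one space dimension and in dimensionless form,
\begin{align}
 \sigma_t&=D\sigma_{xx}+(E\sigma)_x+\sigma f(E),\label{eq:s}\\
 \rho_t&=\sigma f(E),\label{eq:r}\\
 E_x&=\rho-\sigma,\qquad E(+\infty,t)=E^+.\label{eq:E}
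\end{align}
Here $\sigma$ and $\rho$ are the densities of electrons and of immobile ions, $E$ is the electric field and $D>0$. We consider \emph{negative} fronts, for which $E^+<0$, so that the electrons drift into the neutral gas on the right. The ionization rate is usually given by Townsend's law
\begin{equation}\label{eq:townsend}
 f(E)=|E|\,e^{-1/|E|}.
\end{equation}
More generally, we admit any smooth even function $f$ with $f(0)=0$ and
\begin{equation}\label{eq:f}
 f(s)>0,\qquad 0\le f'(s)\le 1,\qquad sf''(s)\le 1\qquad\text{for }s>0.
\end{equation}
The law \eqref{eq:townsend} satisfies \eqref{eq:f}, since $f'(s)=(1+1/s)e^{-1/s}$ and $sf''(s)=s^{-2}e^{-1/s}$.

The state $\sigma=\rho=0$, $E=E^+$ is unstable. The linearization of \eqref{eq:s} at this state has the spreading speed and the associated decay rate
\begin{equation}\label{eq:vstar}
 v^*=|E^+|+2\sqrt{Df(E^+)},\qquad \lambda^*=\sqrt{f(E^+)/D}.
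\end{equation}
A front that invades an unstable state is called \emph{pulled} if it moves at the linear spreading speed, and \emph{pushed} if the nonlinearity makes it move faster. For scalar reaction-diffusion equations this alternative is well understood \cite{KPP,HR,AW}. For the Fisher--KPP equation Bramson \cite{Br} found that the front lags behind uniform motion by a multiple of $\log t$; see \cite{HNRR} for a short analytic proof and \cite{AHR} for equations with a Burgers term. Formal arguments indicate that the same delay occurs in a much larger class of problems \cite{ES,Saa}. Without a comparison principle this has been proved for parabolic equations and systems by Avery and Scheel \cite{AvS} and Avery \cite{Av}, under spectral hypotheses on the front and for initial data close to it.

Ebert, van Saarloos and Caroli \cite{ESC1,ESC2} recognized that the speed of a streamer front poses a selection problem of this kind. They conjectured that initial data which decay faster than $e^{-\lambda^*x}$ select the slowest admissible travelling front. Having found no pushed negative fronts numerically, they predicted that the speed of a negative front is always $v^*$. This prediction, and the refinement
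\begin{equation}\label{eq:X}
 X(t)=v^*t-\frac{3}{2\lambda^*}\log(1+t)
\end{equation}
for the position, underlie the later stability theory of these fronts \cite[Section 2.4]{DEM}. The travelling fronts are explicit when $D=0$ \cite{ESC2}, and there are asymptotic descriptions of the evolution for small or vanishing diffusion \cite{AFT}. Rigorous work on related discharge models treats gaps between electrodes; see for example \cite{SS,He}. We know of no earlier proof of the value of the speed for the initial-value problem \eqref{eq:s}--\eqref{eq:E} with $D>0$. The obstacle is that the system has no comparison principle. Space charge can raise the field above $|E^+|$ or reverse it, and $f$ is unbounded, so the linearized equation does not provide an upper bound.

We prove three results. First, exponentially localized initial data of any size give a global smooth solution, for all $D$ and $E^+$ (Theorem \ref{the:global}). Second, if
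\begin{equation}\label{eq:cond}
 v^*>4D,
\end{equation}
then for all steep initial data the front lies within a bounded distance of $X(t)$ (Theorem \ref{the:speed}). For common gases $D$ lies between $0.1$ and $0.3$, and the relevant fields are of order one \cite{ESC2}. With the law \eqref{eq:townsend}, condition \eqref{eq:cond} holds for $D\le0.1$, $|E^+|\ge1/3$, and for $D\le0.3$, $|E^+|\ge3/4$. Third, some restriction on the parameters is necessary. For Townsend's law, any fixed $E^+<0$ and large $D$ there is a steep travelling front with speed close to $D$, and hence much larger than $v^*$ (Theorem \ref{the:fast}). Our results concern the position of the front. We do not prove convergence of its profile.

The main observation is that the numbers of electrons and of ions to the right of a point form a subsolution of a local \emph{monotone} system, consisting of a parabolic equation and an ordinary differential equation. Screening appears in this system as a Burgers term. That term permits supersolutions which become infinite a bounded distance behind the front, so the comparison needs no information about the plasma in the wake.

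In Section \ref{sec:comp} we introduce these integrated densities and prove the comparison lemma. Section \ref{sec:global} establishes global existence, and Section \ref{sec:speed} locates the front. The fast fronts are constructed in Section \ref{sec:fast}. Section \ref{sec:concl} collects the conclusions and the questions that remain open.

%=============================================
\section{The integrated densities}\label{sec:comp}
%=============================================
We begin with the class of solutions and a convenient scaling.

\begin{definition}
A solution on $[0,T)$, $T\le\infty$, is a triple of smooth functions $\sigma\ge0$, $\rho\ge0$, $E$ which satisfy \eqref{eq:s}--\eqref{eq:E} and are bounded, together with each of their derivatives, on $\R\times[0,T']$ for every $T'<T$. It is global if $T=\infty$. The initial densities are denoted by $\sigma_0,\rho_0$.
\end{definition}

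Put $A=|E^+|$. In Sections \ref{sec:comp}--\ref{sec:speed}, except in the statements of the two theorems, we write $x,t,\sigma,\rho$ for $Ax/D$, $A^2t/D$, $D\sigma/A^2$, $D\rho/A^2$, and we set
\[
 F=-\frac EA,\qquad g(F)=\frac{D}{A^2}f(AF),\qquad \eps=\frac DA,\qquad \lambda=\sqrt{g(1)},\qquad c_*=1+2\lambda .
\]
The system becomes
\begin{equation}\label{eq:sys}
\begin{gathered}
 \sigma_t=\sigma_{xx}-(F\sigma)_x+\sigma g(F),\qquad \rho_t=\sigma g(F),\\
 F_x=\sigma-\rho,\qquad F(+\infty,t)=F_\infty,
\end{gathered}
\end{equation}
with $F_\infty=1$. In this section we allow any $F_\infty\in\R$, because we shall also apply the results to the reflected solution $(\sigma,\rho,-F)(-x,t)$. The function $g$ is even, $g(0)=0$, and
\begin{equation}\label{eq:g}
 g(s)>0,\qquad 0\le g'(s)\le\eps,\qquad sg''(s)\le\eps\qquad\text{for }s>0 .
\end{equation}
In particular $\lambda^2\le\eps$. The quantities $v^*,\lambda^*$ turn into $c_*,\lambda$, and \eqref{eq:cond} turns into $c_*>4\eps$. Constants $C$ may depend on the parameters and on the solution.

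\begin{remark}\label{rem:local}
We use two classical facts about nonnegative solutions of the equation $u_t=u_{xx}-(au)_x+bu$ with bounded coefficients in a rectangle $I\times(t_0,t_2]$; see \cite{AS} and \cite[Chapter VI]{Lie}. If $I'$ is a compact subinterval of the open interval $I$ and $t_0<t_1<t_2$, then
\[
 \max_{I'}u(\cdot,t_2)\le C\int_{t_0}^{t_2}\!\!\int_Iu,\qquad
 \max_{I'}u(\cdot,t_1)\le C\min_{I'}u(\cdot,t_2).
\]
These are the local maximum estimate and Harnack's inequality. The constant depends only on the geometry and on the bounds for $|a|$ and $|b|$.
\end{remark}

\begin{lemma}\label{lem:basic}
Consider a solution on $[0,T)$ with $\sigma_0\not\equiv0$ and $\sigma_0+\rho_0=O(e^{-\mu x})$ as $x\to+\infty$, for some $\mu>0$. Then $\sigma>0$ for $t>0$, and $\sigma+\rho=O(e^{-\mu x})$ uniformly for $t\le T'<T$. The functions
\[
 M=\int_x^\infty\sigma,\qquad N=\int_x^\infty\rho,\qquad S=\int_x^\infty\sigma g(F)
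\]
satisfy
\begin{equation}\label{eq:MN}
 M_t=M_{xx}-FM_x+S,\qquad N_t=S,\qquad F=F_\infty-M+N .
\end{equation}
In particular $F_t=\sigma_x-F\sigma$.
\end{lemma}

\begin{proof}
For $t\le T'$ the equation for $\sigma$ is linear with bounded coefficients. The maximum principle gives $0<\sigma\le Ce^{Ct-\mu x}$ for $t>0$, and the bound for $\rho$ follows by integration in time. By interpolation $\sigma_x$ also decays exponentially. Integrating \eqref{eq:sys} over $(x,\infty)$ we obtain \eqref{eq:MN}.
\end{proof}

Since $M_x\le0$, the drift term in \eqref{eq:MN} increases with $N$. Only the nonlocal term $S$ prevents the system from being monotone, and we replace it by a local bound. Call $\Gamma:(0,\infty)\to\R$ a \emph{source bound} if, at each point $(x,t)$ with $t>0$,
\begin{equation}\label{eq:source}
 \max\{M,2N\}\le m\quad\Longrightarrow\quad S\le\Gamma(m).
\end{equation}
The next proof is the usual contact argument for a parabolic equation coupled monotonically to an ordinary differential equation; compare \cite[Section 4]{HKR}.

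\begin{lemma}[Comparison]\label{lem:comp}
In the setting of Lemma \ref{lem:basic}, let $\Gamma$ be a source bound and let $\Omega$ be relatively open in $\R\times[0,T)$. Suppose that a positive function $\oM\in C^2(\Omega)$ satisfies
\begin{equation}\label{eq:super}
 \oM_t-\oM_{xx}+\big(F_\infty-\tfrac12\oM\big)\oM_x>\Gamma(\oM),\qquad \oM_t>2\Gamma(\oM).
\end{equation}
Suppose also that for each $T'<T$ the set
\[
 Z=\big\{(x,t)\in\Omega:\ t\le T',\ \max\{M,2N\}\ge\oM\big\}
\]
is compact and contains no point with $t=0$. Then $\max\{M,2N\}<\oM$ in $\Omega$.
\end{lemma}

\begin{proof}
Otherwise some $Z$ is nonempty and has a point $(x_1,t_1)$ with minimal $t_1>0$. Near this point we have $\max\{M,2N\}\le\oM$ for $t\le t_1$. At the point itself equality holds, and $S\le\Gamma(\oM)$. If $2N=\oM$ there, then $\oM_t\le2N_t\le2\Gamma(\oM)$. If $M=\oM$ there, then $\oM_x=M_x\le0$ and $F\le F_\infty-\oM/2$, so
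\[
 \oM_t-\oM_{xx}\le M_t-M_{xx}\le-\big(F_\infty-\tfrac12\oM\big)\oM_x+\Gamma(\oM).
\]
Both cases contradict \eqref{eq:super}.
\end{proof}

%=============================================
\section{Existence of global solutions}\label{sec:global}
%=============================================
The field can be as large as the total charge, so the direct estimate for $\int\sigma$ is a Riccati inequality and does not exclude blow-up. Here we show that blow-up does not occur.

\begin{theorem}[Global existence]\label{the:global}
Let $D>0$, $E^+<0$ and assume \eqref{eq:f}. Let $\sigma_0,\rho_0\ge0$ be smooth with bounded derivatives, and let $\sigma_0+\rho_0=O(e^{-\mu|x|})$ for some $\mu>0$. Then \eqref{eq:s}--\eqref{eq:E} has a unique global solution with these initial densities.
\end{theorem}

The local theory is standard. With $F=1-\int_x^\infty(\sigma-\rho)$, the equations
\begin{align*}
 \sigma(t)&=e^{t\partial_x^2}\sigma_0+\int_0^te^{(t-s)\partial_x^2}\big[\sigma g(F)-(F\sigma)_x\big](s)\,ds,\\
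 \rho(t)&=\rho_0+\int_0^t\big[\sigma g(F)\big](s)\,ds
\end{align*}
are solved by contraction in $(L^1\cap L^\infty)^2$, because $\partial_xe^{t\partial_x^2}$ has norm at most $t^{-1/2}$ on $L^1$ and on $L^\infty$. The differentiated equations are linear in their highest derivatives, so smoothness persists. Nonnegativity follows from the maximum principle. As in Lemma \ref{lem:basic}, every solution with these data decays exponentially at both ends, which gives uniqueness.

The charge $\int(\sigma-\rho)$ is conserved. A bound for $\int\sigma$ on a finite time interval therefore bounds $\int\rho$ and $F$, and then $\|\sigma\|_\infty$ and $\|\rho\|_\infty$ by Gronwall's lemma. Thus we may assume that $\sigma_0\not\equiv0$ and that the maximal existence time $T$ is finite, and it suffices to bound $\int\sigma$ on $[0,T)$. We first confine a possible singularity to a bounded interval.

\begin{lemma}\label{lem:ext}
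There is $\ell>0$ such that $\int_{|x|>\ell}\sigma$ and the values of $F$, $\sigma$, $1/\sigma$, $\sigma_x$, $\sigma_t$ at $x=\pm\ell$ are bounded for $T/2\le t<T$.
\end{lemma}

\begin{proof}
By reflection it is enough to treat the right end, for arbitrary $F_\infty$ and all large $\ell$. Since $g(F)\le\eps|F|$, the function $\Gamma(m)=\eps m(|F_\infty|+m)$ is a source bound. Fix $0<\nu<\mu$ and set
\[
 \oM=\frac{4\nu}{e^{\nu(x-x_0-ct)}-1}\qquad\text{in }\Omega=\{x>x_0+ct\}.
\]
With $Q=\nu\oM+\oM^2/4$ we have $\oM_x=-Q$, $\oM_t=cQ$ and $\oM_{xx}=(\nu+\oM/2)Q$. The left-hand sides of \eqref{eq:super} are therefore $(c-\nu-F_\infty)Q$ and $cQ$. As $\Gamma(\oM)\le CQ$, both inequalities hold for large $c$. The sets $Z$ are compact, since $\oM$ is infinite on the lateral boundary of $\Omega$ and decays more slowly than $M$ and $N$. They avoid $t=0$ if $x_0$ is large. By Lemma \ref{lem:comp}, $M$, $N$ and $F$ are bounded for $x\ge\ell-1$, $t<T$, provided that $\ell$ is large.

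The local maximum estimate now bounds $\sigma$ near $x=\ell$. Hence $\rho$ and $F_x$ are bounded there, and interior parabolic estimates bound $\sigma_x$ and a H\"older norm of $\sigma$. It follows from the equations that $F$ and $\rho$ are Lipschitz continuous in $(x,t)$ near $x=\ell$, uniformly up to $T$. Schauder's estimates then bound $\sigma_t$. The strong maximum principle bounds $\sigma(\ell,t)$ from below on $[T/2,T)$.
\end{proof}

Inside the interval we use the electron velocity $V=F-(\log\sigma)_x$. The following estimate controls the gradient of the logarithm of the density, as the Bresch--Desjardins entropy does for viscous fluids \cite{BD}.

\begin{lemma}\label{lem:entropy}
For $t>0$ let $\varphi=\log\sigma$ and
\begin{align*}
 H&=(\rho+1)\log\frac{\rho+1}{\sigma}-(\rho+1)+\sigma,\qquad
 \mathcal E=H+\tfrac12\varphi_x^2+\tfrac12V^2,\\
 J&=(F-2V)\varphi_t+V-FV^2+\tfrac23V^3-\int_0^Fg(s)\,ds .
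\end{align*}
Then $H\ge0$ and $\mathcal E_t\le J_x+(1+2\eps^2)\mathcal E$.
\end{lemma}

\begin{proof}
The inequality $H\ge0$ is elementary. Write $g$ for $g(F)$. We have
\[
 \varphi_x=F-V,\qquad F_t=-\sigma V,\qquad \varphi_t=g-V_x-V(F-V),
\]
and $\mathcal E=H+(\frac12F^2-FV)+V^2$. Using $\log s\le s-1$ we obtain
\begin{align*}
 H_t&=\sigma g\log\frac{\rho+1}{\sigma}+(\sigma-\rho-1)\varphi_t\le(F_x-1)(\varphi_t-g)\\
 &=F_x\varphi_t-gF_x+V_x+V(F-V).
\end{align*}
Moreover
\begin{align*}
 \big(\tfrac12F^2-FV\big)_t&=F\varphi_{xt}+\sigma V^2,\\
 (V^2)_t&=-2\sigma V^2-2(V\varphi_t)_x+2V_x\varphi_t\\
 &=-(\sigma+\rho)V^2+2gV_x-2V_x^2+\big(\tfrac23V^3-FV^2-2V\varphi_t\big)_x .
\end{align*}
Adding the three relations gives
\[
 \mathcal E_t-J_x\le-\rho V^2+2gV_x-2V_x^2+V(F-V)\le\tfrac12g^2+\tfrac14F^2 .
\]
Finally $g^2\le\eps^2F^2$ and $F^2=(\varphi_x+V)^2\le4\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:global}]
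Let $I=[-\ell,\ell]$ and $T/2\le t<T$. By Lemma \ref{lem:ext}, $J$ is bounded at the ends of $I$. Lemma \ref{lem:entropy} and Gronwall's lemma bound $\int_I\mathcal E$, and hence the norms of $\varphi_x$ and $F$ in $L^2(I)$. The oscillation of $\log\sigma$ on $I$ is thus bounded, so $\max_I\sigma\le C\int_I\sigma$. Consequently
\[
 \frac{d}{dt}\int_I\sigma\le C+\eps\max_I\sigma\int_I|F|\le C+C\int_I\sigma .
\]
Together with Lemma \ref{lem:ext} this bounds $\int_\R\sigma$ up to time $T$, contrary to the maximality of $T$.
\end{proof}

%=============================================
\section{Selection of the linear speed}\label{sec:speed}
%=============================================
We now come to the main result. Recall the definitions \eqref{eq:vstar} and \eqref{eq:X}.

\begin{theorem}[Position of the front]\label{the:speed}
Let $D>0$, $E^+<0$ and assume \eqref{eq:f} and $v^*>4D$. Consider a global solution of \eqref{eq:s}--\eqref{eq:E} such that, for some $\mu>\lambda^*$,
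\begin{equation}\label{eq:steep}
 \sigma_0\not\equiv0,\qquad \sigma_0(x)+\rho_0(x)=O(e^{-\mu x})\quad\text{as }x\to+\infty .
\end{equation}
Then there is $C>0$ such that for all $t\ge0$, with $z=x-X(t)$,
\begin{alignat}{2}
 \sigma+\rho+|E-E^+|&\le Cze^{-\lambda^*z}&\qquad&\text{for }z\ge C,\label{eq:ahead}\\
 \rho&\ge1/C&&\text{for }C\le x\le X(t).\label{eq:behind}
\end{alignat}
\end{theorem}

In particular, for each $n>0$ the point at which $\int_x^\infty\rho=n$ is $X(t)+O(1)$ as $t\to\infty$. By Theorem \ref{the:global} this applies to every smooth, nonnegative, compactly supported seed that contains electrons.

For the rest of the section we use the scaled variables, with $F_\infty=1$, and fix a global solution that satisfies \eqref{eq:steep} with $\mu>\lambda$. The condition $c_*>4\eps$ is assumed only where stated.

\subsection{A local bound for the ionization}
For $m\ge0$ define
\[
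 \beta(m)=\min\Big\{\frac m4,\frac12\Big\},\qquad
 p(m)=\begin{cases}m^2/8&\text{if }m\le2,\\ \big((m-1)^2+1\big)/4&\text{if }m\ge2.\end{cases}
\]
Then $p$ is continuously differentiable and $p'(m)=m/2-\beta(m)\ge0$.

\begin{lemma}\label{lem:source}
The function $\Gamma(m)=\lambda^2m+4\eps\,p(m)\beta(m)$ is a source bound. Moreover $S\ge\lambda^2M-\eps M^2/2$ for $t>0$.
\end{lemma}

\begin{proof}
Fix $(x,t)$ with $t>0$. Since $\sigma>0$, we can take $s=M(x',t)$ as the variable of integration for $x'\ge x$. Writing $n(s)=N(x',t)$ we get
\begin{equation}\label{eq:S}
 S=\int_0^{M}g\big(1-s+n(s)\big)\,ds ,
\end{equation}
where $n$ is continuous and nondecreasing and $n(0)=0$. For $s\le1$ the integrand is at least $g(1-s)\ge\lambda^2-\eps s$. For $s>1$ it is at least $0\ge\lambda^2-\eps s$. This proves the lower bound.

Now suppose that $M\le m$ and $N\le m/2$. Extend $n$ by a constant to $[0,m]$, so that $0\le n\le m/2$, and enlarge the range of integration in \eqref{eq:S} to $[0,m]$. If $m\le1$, then $0\le1-s+n(s)\le1-s+m/2$. By \eqref{eq:g} we have $g''\le2\eps$ on $[\frac12,\frac32]$, and so
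\[
 S\le\int_{-m/2}^{m/2}g(1+u)\,du\le\lambda^2m+\frac{\eps m^3}{12}\le\lambda^2m+\frac{\eps m^3}{8}=\Gamma(m).
\]

For $m\ge1$ we use $g(F)\le\lambda^2+\eps(|F|-1)_+$, with $F=1-s+n(s)$. Let $s_1\le m/2$ be the largest fixed point of $n$. On $(0,s_1)$ we estimate $(|F|-1)_+\le|n(s)-s|$. If $(a,b)$ is a component of $\{s\in(0,s_1):n(s)\ne s\}$, then $a\le n\le b$ on it and $n(s)-s$ has one sign. The integral of $|n(s)-s|$ over this component is therefore at most $(b-a)^2/2$, and the integral over $(0,s_1)$ is at most $s_1^2/2$. On $(s_1,m)$ we have $s_1\le n(s)<s$, whence $(|F|-1)_+\le(s-s_1-2)_+$. Altogether
\[
 S-\lambda^2m\le\frac\eps2\Big[s_1^2+(m-s_1-2)_+^2\Big]\le\frac\eps2\max\Big\{\frac m2,\,m-2\Big\}^2 .
\]
For $1\le m\le2$ the last expression equals $\eps m^2/8\le\eps m^3/8$. For $m\ge2$ it is at most $\eps(m-1)^2/2\le2\eps p(m)$. In both cases $S\le\Gamma(m)$.
\end{proof}

\subsection{Singular supersolutions}
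As in \cite{HR}, we describe a profile by prescribing its slope as a function of its height. The slope will be $-P(m)$, where $P(m)=\lambda m+p(m)$. To allow for a slow dependence on time we introduce
\[
 W(m)=m\exp\Big(-\int_0^m\frac{p(s)}{sP(s)}\,ds\Big),\qquad\text{so that}\qquad \frac{W'}{W}=\frac\lambda P .
\]
Since $1/P$ is integrable at infinity, $W$ is an increasing $C^2$ diffeomorphism from $(0,\infty)$ onto a \emph{bounded} interval $(0,w_\infty)$. Furthermore
\begin{equation}\label{eq:W}
 W(m)\le m\quad\text{for all }m>0,\qquad m\le CW(m)\quad\text{for }m\le2 .
\end{equation}
The inverse of $W$ turns suitable supersolutions for the linearized operator
\[
 Lw=w_t-w_{xx}+w_x-\lambda^2w
\]
into solutions of \eqref{eq:super}.

\begin{lemma}\label{lem:transform}
Let $c\ge c_*$, $0\le\eta<1$ and $c-\eta>4\eps$. Let $w:\Omega\to(0,w_\infty)$ be smooth, put $r=-w_x/(\lambda w)$, and assume that
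\begin{enumerate}
\item[(a)] $Lw\ge\lambda(c-c_*)w$,
\item[(b)] $w_t>\lambda\max\{2\lambda,4\eps\}\,w$,
\item[(c)] $|r-1|\le\eta$ everywhere, and $r\le1$ wherever $w\ge W(2)$.
\end{enumerate}
Then $\oM=W^{-1}(w)$ satisfies \eqref{eq:super}, with $\Gamma$ as in Lemma \ref{lem:source}.
\end{lemma}

\begin{proof}
Write $\Psi=W^{-1}$ and evaluate $P,p,\beta$ at $\oM$. We have $w\Psi'=P/\lambda$ and $w^2\Psi''=Pp'/\lambda^2$. Hence $\oM_x=-rP$, and (a) yields
\[
 \oM_t-\oM_{xx}+\big(1-\tfrac12\oM\big)\oM_x\ge P\Big[\lambda+c-c_*+\tfrac12r\oM-r^2p'\Big].
\]
If $r\le1$, then $\frac12r\oM-r^2p'\ge r\beta$. If $r>1$, then $\oM<2$ and $\frac12r\oM-r^2p'=(2r-r^2)\beta$. In either case this quantity is at least $(1-\eta)\beta$. Since $\beta\le\frac12$, the right-hand side above is at least
\[
 \lambda^2\oM+p\beta\,\big[2\lambda+c-c_*+1-\eta\big]=\lambda^2\oM+(c-\eta)p\beta>\Gamma(\oM).
\]
By (b),
\[
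 \oM_t=\frac{Pw_t}{\lambda w}>2\lambda^2\oM+4\eps p\ge2\Gamma(\oM).\qedhere
\]
\end{proof}

This already bounds the speed from above, for all values of the parameters.

\begin{corollary}\label{cor:speed}
For every $c\ge c_*$ with $c>4\eps$ there is $C$ such that $M+N\le Ce^{-\lambda(x-ct)}$ for $x\ge ct+C$, $t\ge0$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:transform} with $\eta=0$ to $w=e^{-\lambda(x-x_0-ct)}$ on $\Omega=\{w<w_\infty\}$. For large $x_0$ the hypotheses of Lemma \ref{lem:comp} hold, because $\mu>\lambda$ and $\oM$ is infinite on the lateral boundary. Then use \eqref{eq:W}.
\end{proof}

\subsection{The leading edge}
Following \cite{HNRR}, we obtain the logarithmic delay from the linearized equation with a Dirichlet condition on a delayed curve. Let $\kappa=3/(2\lambda)$ and, for a large parameter $\tau_0$,
\[
 \tau=t+\tau_0,\qquad \xi(t)=c_*t-\kappa\log(\tau/\tau_0),\qquad y=x-\xi(t).
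\]
The curve $\xi$ differs from the scaled curve $X$ by a bounded amount. A direct computation gives
\[
 L\big(e^{-\lambda y}h(y,\tau)\big)=e^{-\lambda y}\cH h,\qquad
 \cH h=h_\tau-h_{yy}+\frac\kappa\tau h_y-\frac3{2\tau}h .
\]
We write $\zeta=y/\sqrt\tau$ and $G=e^{-\zeta^2/4}$.

\begin{lemma}\label{lem:linear}
There are constants $\tau_1,C_1$, depending only on $\lambda$, and smooth functions $h_\pm(y,\tau)$ such that for $y>0$ and $\tau\ge\tau_1$
\begin{gather}
 \cH h_+\ge0,\qquad \tau^{-1/4}ye^{-\zeta}\le h_+\le2y,\label{eq:h1}\\
 \frac1y-C_1\tau^{-1/4}\le\frac{\partial_yh_+}{h_+}\le\frac1y,\qquad \frac{\partial_\tau h_+}{h_+}\ge-\frac1{4\tau},\label{eq:h2}\\
 \cH h_-\le-\frac\lambda4e^{-\lambda y/2}G,\qquad h_-\le y\big(2G-\tau^{-1/4}e^{-\zeta}\big),\qquad|\partial_yh_-|\le C_1 .\label{eq:h3}
\end{gather}
Moreover $h_\pm(0,\tau)=0$ and $h_\pm\ge y/4$ for $0\le y\le\sqrt\tau$.
\end{lemma}

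\begin{proof}
Let $\cH_0=\partial_\tau-\partial_y^2-3/(2\tau)$, so that $\cH_0(yG)=0$. For $R=\tau^{-1/4}y(e^{-\zeta}-KG)$ we find
\[
 \cH_0R=\tau^{-3/4}\Big[\big(2-\tfrac{11}4\zeta+\tfrac12\zeta^2\big)e^{-\zeta}+\tfrac K4\zeta G\Big].
\]
The polynomial in parentheses exceeds $(1+\zeta^2)/4$ outside a compact subinterval of $(0,\infty)$. We can therefore fix $K>0$ such that
\[
 \cH_0R\ge\tfrac14\tau^{-3/4}(1+\zeta^2)e^{-\zeta}.
\]
With $b(y)=(e^{-\lambda y/2}-1)/\lambda$ we define
\[
 h_+=yG+R,\qquad h_-=(y+b)G-R .
\]
Since $b$ and $(1+y)b'$ are bounded, each of
\[
 \frac\kappa\tau(yG)_y,\qquad\frac\kappa\tau R_y,\qquad
 \cH(bG)+b''G=b\,\cH G+\frac{y+\kappa}{\tau}\,b'G
\]
has modulus at most $C\tau^{-1}(1+\zeta^2)e^{-\zeta}$. For large $\tau$ these terms are dominated by $\cH_0R$. As $b''=\frac\lambda4e^{-\lambda y/2}$, both differential inequalities follow.

Take $\tau_1$ so large that also $K\tau^{-1/4}\le\frac12$ and $\tau^{-1/4}\le\frac18$. Then
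\[
 h_+/y=(1-K\tau^{-1/4})G+\tau^{-1/4}e^{-\zeta}
\]
is a sum of positive terms. Both decrease in $y$, and their logarithmic derivatives in $\tau$ are at least $-1/(4\tau)$. Also
\[
 |\partial_y\log(h_+/y)|\le\tau^{-1/2}\big(1+\tau^{1/4}\zeta e^{\zeta}G\big)\le C\tau^{-1/4}.
\]
This proves \eqref{eq:h2}. The remaining bounds follow from the formulae for $h_\pm$, from $-y/2\le b\le0$, and from $\frac12e^{-1/4}-\frac18>\frac14$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $c_*>4\eps$. For every sufficiently large $\tau_0$ there is $C$ such that
\[
 M+N\le Cye^{-\lambda y}\qquad\text{for }y\ge C,\ t\ge0 .
\]
\end{proposition}

\begin{proof}
Choose $\eta\in(0,1)$ with $(1-\eta)c_*>\max\{2\lambda,4\eps\}$. Then $c_*-\eta>4\eps$, because $c_*>1$. Put $y_1=1/(\lambda\eta)$ and choose $B$ with $By_1e^{-\lambda y_1}>4w_\infty$. Next choose $y_2>y_1$ such that $2Bye^{-\lambda y}<W(2)$ for $y\ge y_2$. Finally let $\tau_0\ge\max\{\tau_1,y_1^2\}$ be so large that
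\begin{gather}
 C_1\tau_0^{-1/4}\le\min\{\lambda\eta,1/y_2\},\qquad\lambda+\tau_0^{-1/2}<\mu,\label{eq:t1}\\
 (1-\eta)\Big(c_*-\frac\kappa{\tau_0}\Big)-\frac1{4\lambda\tau_0}>\max\{2\lambda,4\eps\}.\label{eq:t2}
\end{gather}
We apply Lemma \ref{lem:transform}, with $c=c_*$, to
\[
 w=Be^{-\lambda y}h_+(y,\tau)\qquad\text{on }\Omega=\{y>y_1,\ w<w_\infty\}.
\]
Condition (a) is contained in \eqref{eq:h1}. By \eqref{eq:h2} and \eqref{eq:t1}, the ratio $r=1-\partial_yh_+/(\lambda h_+)$ satisfies $|r-1|\le\eta$ for $y\ge y_1$ and $r\le1$ for $y\le y_2$. Since $w<W(2)$ for $y\ge y_2$, condition (c) holds. Condition (b) follows from \eqref{eq:h2}, \eqref{eq:t2} and
\[
 \frac{w_t}w=\lambda r\Big(c_*-\frac\kappa\tau\Big)+\frac{\partial_\tau h_+}{h_+}.
\]

At $y=y_1$ we have $w>w_\infty$. Hence the set $Z$ of Lemma \ref{lem:comp} is the closed set on which $y\ge y_1$, $t\le T'$ and $W(\max\{M,2N\})\ge w$. By \eqref{eq:h1} and \eqref{eq:t1}, $e^{\mu x}w\to\infty$ as $x\to\infty$, uniformly for $t\le T'$. In view of Lemma \ref{lem:basic} and \eqref{eq:W}, the set $Z$ is bounded. For the same reason it avoids $t=0$ once the solution has been translated far enough to the left, which only affects the constant in the assertion. Lemma \ref{lem:comp} now gives $W(\max\{M,2N\})<w\le2Bye^{-\lambda y}$ for $y\ge y_2$, and we conclude by \eqref{eq:W}.
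\end{proof}

The corresponding lower bound needs no restriction on the parameters.

\begin{proposition}\label{prop:lower}
For every $\tau_0\ge\tau_1$ there is $\delta>0$ such that
\[
 M\ge\frac\delta4\,ye^{-\lambda y}\qquad\text{for }0\le y\le\sqrt\tau,\ t\ge1 .
\]
\end{proposition}

\begin{proof}
Let $\mathcal Pu=Lu-uu_x+\eps u^2/2$. By \eqref{eq:MN}, the inequality $NM_x\le0$ and Lemma \ref{lem:source}, we have $\mathcal PM\ge0$. Put $\uM=\delta e^{-\lambda y}h_-$ for $y\ge0$. At points where $\uM>0$ we deduce from \eqref{eq:h3} that
\[
 \mathcal P\uM\le\delta e^{-\lambda y}G\Big[-\frac\lambda4e^{-\lambda y/2}+C\delta y(1+y)e^{-\lambda y}\Big]<0
\]
if $\delta$ is small. The function $\uM$ vanishes at $y=0$ and, by \eqref{eq:h3}, it is negative for large $y$, uniformly on bounded time intervals. Since $M>0$, we may decrease $\delta$ so that $\uM<M$ at $t=1$. At a first point of contact we would have $y>0$, $\uM=M>0$ and $\mathcal PM\le\mathcal P\uM<0$. Thus $\uM<M$ for all $t\ge1$.
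\end{proof}

\subsection{The position of the front}
It remains to pass from $M$ and $N$ to the densities.

\begin{proof}[Proof of Theorem \ref{the:speed}]
Fix $\tau_0$ as in Proposition \ref{prop:upper}. By \eqref{eq:t2} we have $2\lambda\le\xi'\le c_*$. The proposition gives $|F-1|\le Cye^{-\lambda y}$ for $y\ge C$. In this region the coefficients of the equation for $\sigma$ are bounded. The local maximum estimate therefore yields $\sigma\le Cye^{-\lambda y}$ for large $y$ and $t\ge1$, and for $t\le1$ this follows from Lemma \ref{lem:basic}. Integrating the equation for $\rho$ in time we obtain
\[
 \rho(x,t)\le\rho_0(x)+C\int_y^\infty se^{-\lambda s}\,ds\le Cye^{-\lambda y}.
\]
Since $X-\xi$ is bounded, this proves \eqref{eq:ahead}.

Next choose $a>1$ so large that $X\le\xi+a$ for all times and $M,N\le\frac12$ for $y\ge a-1$. Then $\frac12\le F\le\frac32$ for $y\ge a-1$. By Proposition \ref{prop:lower} there is $\delta_1>0$ such that $M\ge2\delta_1$ at $y=a$ for all large $t$. By Proposition \ref{prop:upper} there is $b\ge a+1$ such that $M\le\delta_1$ at $y=b$. Hence $\max_{a\le y\le b}\sigma\ge\delta_1/(b-a)$ for all large $t$. Harnack's inequality, applied in the variables $(y,t)$, provides $\delta_2>0$ and $t_1$ such that
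\[
 \sigma\ge\delta_2\qquad\text{for }a\le y\le b,\ t\ge t_1 .
\]
A point $x$ with $\xi(t_1)+b\le x\le\xi(t)+a$ has spent a time of at least $1/c_*$ in this window between $t_1$ and $t$. Therefore $\rho(x,t)\ge\delta_2\,g(\frac12)/c_*$, which proves \eqref{eq:behind}.
\end{proof}

%=============================================
\section{Fast fronts for strong diffusion}\label{sec:fast}
%=============================================
We return to the original variables and show that Theorem \ref{the:speed} is false without a condition on $D$. The fronts that we construct are driven by a field of the opposite sign, which is generated by the diffusion of electrons out of a dense plasma.

\begin{theorem}[Steep fast fronts]\label{the:fast}
Let $f$ be given by \eqref{eq:townsend}, and fix $E^+<0$ and $\theta\in(0,1)$. For all sufficiently large $D$ there are a speed $v$, with $v^*<\theta D<v<D$, and a solution of \eqref{eq:s}--\eqref{eq:E} depending only on $x-vt$ with the following properties. The densities $\sigma,\rho$ are positive and satisfy \eqref{eq:steep} with some $\mu>\lambda^*$, and $(\sigma,\rho,E)\to(\sigma^-,\sigma^-,0)$ as $x\to-\infty$, for some $\sigma^->0$.
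\end{theorem}

The proof is a shooting argument in $v\in[\theta D,D]$. Let a dot denote the derivative with respect to $s=vt-x$, and put $q=\sigma-\rho$. Every solution of the travelling-wave system
\begin{equation}\label{eq:tw}
 \dot E=q,\qquad D\dot\sigma=E\sigma+vq,\qquad v\dot\rho=\sigma f(E)
\end{equation}
solves the differential equations in \eqref{eq:s}--\eqref{eq:E}; see also \cite{ESC2,DEM}. With $k=q/\sigma$ and $\gamma(E)=E-Df(E)/v$ we have
\begin{equation}\label{eq:qk}
 D\dot q=vq+\sigma\gamma(E),\qquad D\dot k=k(v-E-vk)+\gamma(E),\qquad \frac{d}{ds}(D\sigma-vE)=E\sigma .
\end{equation}
For $E>0$ the quotient $\gamma(E)/E$ is strictly decreasing, and $\gamma(E)\le E(1-e^{-1/E})\le1$. If $v<D$, the only positive zero of $\gamma$ is $E_v=1/\log(D/v)$. The equations for $\sigma,\rho$ are linear when $E$ is given, so an orbit can be continued as long as $E$ is bounded.

Fix $\theta'\in(\theta,1)$ and set $E_1=1/\log(1/\theta')$ and $C_0=2(A+E_1+1)$, where $A=|E^+|$. Since $v^*=O(\sqrt D)$, we can take $D$ so large that for all $v\in[\theta D,D]$
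\begin{equation}\label{eq:large}
 v>\max\{v^*,\,2E_1+2\},\qquad \frac{E+v/2}{D}>\frac{2f(E)}v\quad\text{for }-A\le E\le E_1+1 .
\end{equation}
At the equilibrium $E=-A$, $\sigma=\rho=0$, the eigenvalues of \eqref{eq:tw} are zero and the roots $0<\Lambda_-<\lambda^*<\Lambda_+$ of
\[
 D\Lambda^2-(v-A)\Lambda+f(A)=0 .
\]
We follow the branch with $\sigma>0$ of the strong unstable manifold, which belongs to $\Lambda_+$ and depends continuously on $v$. On it $\sigma+\rho=O(e^{\Lambda_+s})$ and $\rho/\sigma\to f(A)/(v\Lambda_+)\in(0,\frac12)$ as $s\to-\infty$.

\begin{lemma}\label{lem:start}
The orbit reaches $E=E_1+1$, and until then $0<2\rho<\sigma\le C_0$. Normalize $s$ so that the first zero of $E$ is at $s=0$. Then, for $s\ge0$ and as long as $E\ge0$,
\begin{equation}\label{eq:slow}
 \rho>0,\qquad D\sigma\ge vE+D\sigma(0).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:large}, the derivative of $\sigma-2\rho$ is positive whenever $\sigma=2\rho>0$ and $-A\le E\le E_1+1$. Thus $\sigma>2\rho$ persists in this range. There $\rho$ is nondecreasing and $\dot E>\rho$, so $E$ reaches $E_1+1$. Since $k>\frac12$, we have $d\sigma/dE=(E/k+v)/D\le2$, which gives $\sigma\le C_0$. The last identity in \eqref{eq:qk} implies \eqref{eq:slow}.
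\end{proof}

\begin{lemma}\label{lem:cases}
Let $\theta D\le v<D$. Then $q$ has a first zero $s_1>0$, at which it changes sign, and exactly one of the following holds.
\begin{enumerate}
\item[(I)] There is $s_2>s_1$ with $E(s_2)=0$ and $q<0$ on $(s_1,s_2]$.
\item[(II)] The function $q$ has a second zero $s_2$, and $E>0$ on $(0,s_2]$.
\item[(III)] We have $q<0<E$ on $(s_1,\infty)$.
\end{enumerate}
The speeds of type {\rm(I)} and those of type {\rm(II)} form relatively open subsets of $[\theta D,D)$. In case {\rm(III)}, $(\sigma,\rho,E)\to(\sigma^-,\sigma^-,0)$ as $s\to\infty$, with $\sigma^->0$.
\end{lemma}

\begin{proof}
Suppose that $q>0$ on the whole interval of existence $[0,s^*)$, so that $0<k<1$. Then $\int_0^{s^*}E\,ds=\infty$. This is clear if $s^*=\infty$. If $s^*<\infty$, it holds because otherwise $D\dot\sigma\le(E+v)\sigma$ would keep the orbit bounded. As $q$ increases while $E\le E_v$, the field exceeds $E_v$ after a finite time. Hence eventually $\gamma(E)\le-aE$ for some $a>0$, and
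\[
 D\dot k\le k(v-E)_+-aE .
\]
The first term on the right is integrable, since $k\le\dot E/\sigma(0)$. Thus $k\to-\infty$, a contradiction. So $s_1$ exists.

The set $\{q=0,\ \gamma(E)=0\}$ is invariant under \eqref{eq:tw}, and our orbit does not meet it. By \eqref{eq:qk} and \eqref{eq:slow}, the zeros of $q$ and of $E$ that occur in the statement are therefore simple. This gives the alternative and, by continuous dependence on $v$, the openness.

Consider case (III). As long as $E\ge E_v$, the negative function $q$ decreases. Hence $E$ falls below $E_v$, and $\gamma(E)\ge aE$ for large $s$, with a new constant $a>0$. Choose $b>0$ such that $a'=a\sigma(0)-vb-Db^2>0$, and put $u=q+bE$. Whenever $s$ is large and $u>0$,
\[
 D\dot u=(v+Db)q+\sigma\gamma(E)\ge a'E\ge a'u/b .
\]
So $u$ would tend to infinity if it were positive at one large $s$, although $u<bE$. We conclude that $\dot E\le-bE$ for large $s$, and $E$ decays exponentially. By the last identity in \eqref{eq:qk} and Gronwall's lemma, $\sigma$ converges to some $\sigma^-\ge\sigma(0)$. Then $\rho$ converges as well, and the limit of $q=\dot E$ must be zero.
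\end{proof}

\begin{lemma}\label{lem:I}
If $D$ is sufficiently large, the speed $v=\theta D$ is of type {\rm(I)}.
\end{lemma}

\begin{proof}
Here $E_v<E_1$ and $E(s_1)\ge E_1+1$. For $s>s_1$ we have $\dot q\le\theta q<0$ as long as $E\ge E_1$. Thus $E$ returns to $E_1$ at some time $s'$, and
\[
 q(s')\le\theta\big(E_1-E(s_1)\big)\le-\theta .
\]
While $E\ge E_1$ we have $f(E)\ge\theta'E$, so $v\rho-\theta'(D\sigma-vE)$ is nondecreasing. At the first passage through $E_1$ this quantity is at least $-DC_0$. Evaluating it at $s'$, with $\rho=\sigma+|q|$, we obtain
\[
 (\theta'-\theta)\,\sigma(s')\le\theta|q(s')|+E_1+C_0 .
\]
The two estimates give $k(s')\le-k_0$, with $k_0>0$ independent of $D$. If $0\le E\le E_1$ and $k\le-k_0$, then \eqref{eq:qk} and \eqref{eq:large} yield $D\dot k\le1-k_0v/2$, which is negative for large $D$. Hence $\dot E=k\sigma\le-k_0\sigma(0)$ from time $s'$ until $E$ vanishes.
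\end{proof}

\begin{lemma}\label{lem:II}
For fixed $D$, all speeds $v<D$ that are close enough to $D$ are of type {\rm(II)}.
\end{lemma}

\begin{proof}
For $E\ge0$ put $U(E)=\int_0^E\gamma\le E$ and $\cK=Dq^2/(2\sigma)-U(E)$. By \eqref{eq:tw} and \eqref{eq:qk},
\begin{equation}\label{eq:K}
 \dot{\cK}=\frac{q^2}{2\sigma}\,(2v-E-vk).
\end{equation}
Suppose that $\cK<-3D$ at a time $s'>0$, with $E>0$ on $(0,s']$. At this time $E\ge U(E)>3D$. By \eqref{eq:slow} we also have $D\sigma k^2\le2E\le2D\sigma/v$, so $|k|\le1$. Hence $\dot{\cK}\le0$. It follows that $\cK<-3D$ and $E>3D$ at all later times, which excludes (I) and (III). The existence of such an $s'$ is an open condition on $v$, so it suffices to verify it for $v=D$.

In that case $\gamma(E)>0$ for $E>0$, and $\gamma(E)\to1$ as $E\to\infty$. Thus $q$ increases for $s\ge0$, we have $0<k<1$, and $E$ increases to infinity. We use $E$ as the independent variable. Assume that $\cK\ge-3D$ throughout. Then $Dq^2\ge\sigma E$ for large $E$, and
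\[
 \frac{d\sigma}{dE}=\frac{E\sigma}{Dq}+1\le\frac{2E\sigma}{Dq}\le2\sqrt{\frac{\sigma E}{D}} .
\]
Therefore $\sigma\le CE^3$ and $k\ge\sqrt{E/(D\sigma)}\ge1/(CE)$. Now \eqref{eq:K} gives $d\cK/dE\le-kE/4\le-1/(4C)$ for large $E$, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:fast}]
By Lemmas \ref{lem:cases}--\ref{lem:II}, the speeds of types (I) and (II) form disjoint, nonempty, relatively open subsets of $[\theta D,D)$, and $\theta D$ is of type (I). Since the interval is connected, some $v\in(\theta D,D)$ is of type (III). Its orbit is bounded and has positive densities. It satisfies \eqref{eq:steep} with $\mu=\Lambda_+>\lambda^*$, and its limit as $s=vt-x\to\infty$ is given by Lemma \ref{lem:cases}.
\end{proof}

%=============================================
\section{Conclusions}\label{sec:concl}
%=============================================
\subsection{The role of diffusion}
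Two speeds compete in a negative front: the speed $v^*$ of the electron avalanche, and a speed of order $D$ at which a dense plasma can ionize its surroundings through its own field. For all parameters, Proposition \ref{prop:lower} and Corollary \ref{cor:speed} show that the electrons of a steep solution spread at a speed between $v^*$ and $\max\{v^*,4D\}$. When $v^*>4D$ the front is pulled, whatever the size of the data, and it has Bramson's delay. By Theorem \ref{the:fast}, the constant $4$ in the general upper bound cannot be replaced by any number less than $1$.

The fast fronts satisfy the steepness condition imposed in \cite{ESC1}, so the prediction made there does not extend to all $D$. Their field changes sign. Hence the statement in \cite[Section 2.3]{DEM} that the field is negative along every negative front also needs a restriction on the parameters. In the proof of Theorem \ref{the:fast} the required $D$ is larger than the values for common gases.

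\subsection{Discussion}
Several questions are left open. The conjecture in \cite{ESC1} includes convergence to the travelling profile of speed $v^*$. A proof would require bounds in the wake that are uniform in time, and our singular supersolutions do not provide them. We do not know whether the fast fronts are stable or can develop from a localized seed. Nor have we determined the selected speed when $D$ is small but the field is so weak that $v^*<4D$. Finally, positive fronts, which advance against the electron drift, are predicted to be pushed for small $D$ \cite{ESC2}. Theorem \ref{the:global} shows that the solutions in which they should appear exist for all time, but their speed remains to be established.

\end{document}
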